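\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Pat}[1]{\mathcal{L}(\vec u,\vec B,#1)}

\title{A Greedy Proof of the Characterization for Decidable Separability
  by Piecewise Testable Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A language separates $I$ from $E$ if it contains all words of $I$ and no word
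  of $E$. Czerwi\'nski, Martens, van Rooijen, Zeitoun and Zetzsche proved that,
  in any full trio, four tasks are either all algorithmically solvable or all
  unsolvable: deciding separability by a piecewise testable language, deciding
  the diagonal problem, deciding simultaneous unboundedness, and computing
  downward closures.

  We give a short, self-contained proof. It rests on one greedy loop, which
  forbids one scattered substring at a time and stops by Higman's Lemma. On two
  languages, the loop decides separability and builds a separator. On two
  copies of the same language, it computes the downward closure. We also
  deduce the other main result of these authors, which describes
  inseparability by common patterns, without using factorization forests.
\end{abstract}

\section{Introduction}\label{sec:intro}

A language $S$ \emph{separates} a language $I$ from a language $E$ if
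$I\subseteq S$ and $S\cap E=\emptyset$. A language is \emph{piecewise testable}
(a PTL) if membership in it is determined by the presence or absence of
finitely many scattered substrings. For a class $\C$ of languages, we are
interested in the following problem.
\begin{center}
  \begin{tabular}{ll}
    Given: & Descriptions of languages $I,E\in\C$.\\
    Question: & Does some PTL separate $I$ from $E$?
  \end{tabular}
\end{center}
\citet{CMRZZ17} determined the full trios for which this is decidable. They
are those with a decidable diagonal problem, or equivalently a decidable
simultaneous unboundedness problem (SUP), or equivalently computable downward
closures. Examples include the context-free languages and the languages of
vector addition systems. The purpose of this paper is to simplify the proof of
this characterization.

\paragraph{Earlier Proofs.}
The original proof first shows that inseparable languages share a pattern.
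This takes the Factorization Forest Theorem \citep{Simon90} and a delicate
uniqueness lemma for patterns. Separability is then decided by two
semi-procedures, which enumerate separators and patterns. The remaining
implications rely on the zigzag criterion of \citet{CMM13}, on the ideal
decomposition of \citet{Jullien69}, and on the theorem of \citet{Zetzsche15}
that an algorithm for the SUP yields downward closures.

A more conceptual route is due to \citet{GS16}, who characterize
inseparability in any well quasi ordering by means of ideals.
\citet{Zetzsche18} uses ideals to extend the equivalence between separability,
the SUP and downward closures to many orderings on words. On this route, one
still proves that inseparability has a witness of a special shape, tests
candidate witnesses, and gives a separate algorithm for downward closures.

\paragraph{Our Contribution.}
We replace the search for witnesses by the following loop. Start with $D=A^*$.
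As long as there is a word $w\in D$ such that the words of $D$ above $w$ avoid
$I$ or avoid $E$, delete these words from $D$. The proof then has three steps.
\begin{itemize}[label=--]
\item The loop stops. The final $D$ is empty exactly when $I$ and $E$ are
  separable, and it is the downward closure of $I$ when $I=E$.
\item An algorithm for the SUP suffices to run the loop. This gives
  separability and downward closures at the same time.
\item The diagonal problem reduces directly to separability. This closes the
  cycle of implications, so that no reduction from the diagonal problem to the
  SUP has to be designed.
\end{itemize}
Patterns, factorization forests and zigzags do not occur in this proof, and the
theorem of \citet{Zetzsche15} is obtained rather than assumed. Apart from basic
facts on regular languages, we need only Higman's Lemma, whose proof we include.

\paragraph{Related Techniques.}
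The idea of discarding words until a fixed point is reached is not new. It goes
back to Hausdorff's difference chains; see the survey by \citet{CPP18}. The
closest earlier work is a method for separating \emph{regular} languages that
\citet{HJM14} and \citet{HMT14} recall from previous work. It alternately
intersects each language with the downward closure of the other, stops by
Higman's Lemma, and returns a separator or an infinite zigzag. That method
could also be run in a full trio, once downward closures are known to be
computable. Removing a single word per step makes this prerequisite unnecessary,
and makes the correctness of the separator immediate.

For $I=E$, our loop is the procedure of \citet{VJ85} in the general form given
by \citet{Goubault09}. In the separable case, it can be read as the greedy
construction of a decision list \citep{Rivest87}. Our use of the SUP in
Lemma~\ref{lem:inclusion} is taken from \citet{Zetzsche15}, and the idea of
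opposing even and odd numbers of symbols in Lemma~\ref{lem:parity} is taken
from \citet{CMRZZ17}. What we add is the observation that one loop does both
jobs, together with the direct arguments in Lemmas~\ref{lem:prune}
and~\ref{lem:parity} and in Section~\ref{sec:patterns}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes notation and states the two main results of
\citet{CMRZZ17}. Section~\ref{sec:prune} analyzes the loop for arbitrary
languages, and Section~\ref{sec:char} proves the characterization. The theorem
on common patterns is no longer needed for this, so we prove it afterwards, in
Section~\ref{sec:patterns}.

\section{Preliminaries and Main Results}\label{sec:prelim}

Alphabets are finite and nonempty, and $\eps$ is the empty word. For
$u,w\in A^*$, we write $u\preceq w$ if $u$ is a \emph{scattered substring} of
$w$, that is, if deleting some symbols of $w$ leaves $u$. We put
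\[
  u\up=\{w\in A^*\mid u\preceq w\}
  \qquad\text{and}\qquad
  L\dn=\{u\in A^*\mid u\preceq w\text{ for some }w\in L\}.
\]
The language $L\dn$ is the \emph{downward closure} of $L$, and $L$ is
\emph{downward closed} if $L=L\dn$.

A \emph{PTL} is a Boolean combination of languages $f\up$, where $f$ ranges
over a finite set $F$ of words. We say that such a PTL is \emph{based on} $F$.
Whether it contains a word $w$ depends only on the set
\[
  F(w)=\{f\in F\mid f\preceq w\}.
\]
From now on, \emph{separable} means separable by a PTL.

A sequence of words $w_1,w_2,\ldots$ is \emph{bad} if $w_i\not\preceq w_j$
whenever $i<j$. We recall the following classical fact, with the proof of
\citet{NW63}.

\begin{lemma}[\citealp{Higman52}]\label{lem:higman}
  Every bad sequence of words over an alphabet $A$ is finite.
\end{lemma}
\begin{proof}
  Otherwise, build an infinite bad sequence by choosing each $w_i$ as short as
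  possible such that $w_1,\ldots,w_i$ begins some infinite bad sequence. No
  $w_i$ is empty, so there are $a\in A$ and $i_1<i_2<\cdots$ such that each
  $w_{i_k}$ has the form $av_k$. Then $w_1,\ldots,w_{i_1-1},v_1,v_2,\ldots$ is
  bad too, contrary to the choice of $w_{i_1}$.
\end{proof}

\subsection{Inseparability and Patterns}

For an alphabet $B$, let $B^\circledast$ be the set of words over $B$ in which
every symbol of $B$ occurs. A \emph{pattern} $(\vec u,\vec B)$ consists of words
$u_0,\ldots,u_p\in A^*$ and alphabets $B_1,\ldots,B_p\subseteq A$, with
$p\ge0$. A language \emph{contains} this pattern if it meets
\[
  \Pat{n}=u_0(B_1^\circledast)^n u_1\cdots(B_p^\circledast)^n u_p
\]
for every $n\ge1$.\footnote{The index has to start at $1$, since $\Pat{0}$
  consists of a single word, which disjoint languages cannot share.}

\begin{theorem}[\citealp{CMRZZ17}]\label{thm:patterns}
  Arbitrary languages $I,E\subseteq A^*$ are inseparable if and only if some
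  pattern is contained in both.
\end{theorem}

\subsection{Full Trios and Their Decision Problems}

Languages of a class $\C$ are given by finite descriptions. Let $\pi_B$ be the
map that erases all symbols outside $B$. We call $\C$ a \emph{full trio} if it
contains a nonempty language and is effectively closed under three operations:
applying $\pi_B$, inserting symbols of $B$ in all possible ways (both for any
alphabet $B$), and intersecting with a regular language.

Let $L\subseteq A^*$ be in a full trio $\C$, let $B$ be disjoint from $A$, and
let $T\subseteq(A\cup B)^*$ be regular. By inserting, intersecting and erasing,
we see that
\begin{equation}\label{eq:trio}
  T[L]=\{\pi_B(t)\mid t\in T,\ \pi_A(t)\in L\}
\end{equation}
is effectively in $\C$. In particular, $L\dn$ is effectively in $\C$. Indeed,
$T=\{a,aa'\mid a\in A\}^*$ produces a copy of $L\dn$ over primed symbols, and a
second application, with $T=\{a'a\mid a\in A\}^*$, removes the primes. This
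does not provide a finite automaton for $L\dn$. If such an automaton can be
computed from $L\in\C$, we say that $\C$ has \emph{computable downward
closures}.

\begin{definition}
  The \emph{diagonal problem} for $\C$ is the following.
  \begin{description}[nosep]
  \item[Input] An alphabet $A$ and a language $L\in\C$ over $A$.
  \item[Question] Is there, for every $m$, a word of $L$ in which each symbol
    of $A$ occurs at least $m$ times?
  \end{description}
  The \emph{simultaneous unboundedness problem (SUP)} is its restriction to
  inputs $L\subseteq a_1^*\cdots a_k^*$, where $a_1,\ldots,a_k$ lists $A$
  without repetition. It thus asks whether $L\dn=a_1^*\cdots a_k^*$.
\end{definition}

\begin{theorem}[\citealp{CMRZZ17}]\label{thm:main}
  A full trio $\C$ has either all or none of the following properties.
  \begin{enumerate}[label=(\arabic*),nosep]
  \item It is decidable whether two given languages of $\C$ are separable by a
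    PTL.
  \item $\C$ has a decidable diagonal problem.
  \item $\C$ has a decidable SUP.
  \item $\C$ has computable downward closures.
  \end{enumerate}
\end{theorem}

\section{The Pruning Procedure}\label{sec:prune}

In this section, $I,E\subseteq A^*$ are arbitrary languages. For
$D\subseteq A^*$, call a word $w\in D$ \emph{removable} if its \emph{slice}
$D\cap w\up$ is disjoint from $I$ or disjoint from $E$. \emph{Pruning} is the
following procedure, in which removable words may be chosen in any way.
\begin{center}
  \fbox{\begin{tabular}{l}
    $D:=A^*$\\
    \textbf{while} $D$ has a removable word $w$ \textbf{do} $D:=D\setminus w\up$
  \end{tabular}}
\end{center}
At all times, $D$ is a downward closed PTL. By definition, it has no removable
word exactly when
\begin{equation}\label{eq:stop}
  D\subseteq(I\cap D)\dn\qquad\text{and}\qquad D\subseteq(E\cap D)\dn.
\end{equation}

\begin{example}
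  Let $A=\{a,b\}$. For $I=\{a^nb^n\mid n\ge1\}$ and $E=\{b^na^n\mid n\ge1\}$,
  we can remove $ab$, whose slice avoids $E$, and then $\eps$, whose slice now
  avoids $I$. Nothing is left, and the first slice is a separator. For
  $I=(aa)^*$ and $E=a(aa)^*$, we can remove $b$, and pruning stops with $D=a^*$.
\end{example}

\begin{lemma}\label{lem:prune}
  Pruning stops, and its final set $D$ has the following properties.
  \begin{enumerate}[label=(\alph*),nosep]
  \item $I$ and $E$ are separable if and only if $D=\emptyset$.
  \item If $I=E$, then $D=I\dn$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Once $w$ has been chosen, no word of $w\up$ is left to be chosen later. So
  the chosen words form a bad sequence, which is finite by
  Lemma~\ref{lem:higman}.

  (a) If $D=\emptyset$, the removed slices are finitely many PTLs that cover
  $A^*$, and none of them meets both $I$ and $E$. The union of those that meet
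  $I$ is a separator.

  If $D\neq\emptyset$, let $F$ be any finite set of words, and pick $w\in D$
  with $F(w)$ of maximal size. By~\eqref{eq:stop}, there are $x\in I\cap D$ and
  $y\in E\cap D$ with $w\preceq x$ and $w\preceq y$. Maximality forces
  $F(x)=F(w)=F(y)$. Hence no PTL based on $F$ separates $I$ from $E$.

  (b) No removed slice meets $I$, so $I\subseteq D$, and therefore
  $I\dn\subseteq D$. The reverse inclusion follows from~\eqref{eq:stop}.
\end{proof}

\section{The Characterization}\label{sec:char}

We now prove Theorem~\ref{thm:main}. Two implications are immediate from the
definition of the SUP: ``(2)$\Rightarrow$(3)'' holds by restriction, and
``(4)$\Rightarrow$(3)'' by comparing an automaton for $L\dn$ with
$a_1^*\cdots a_k^*$. We show ``(1)$\Rightarrow$(2)'' in
Section~\ref{sec:diag}, and both ``(3)$\Rightarrow$(1)'' and
``(3)$\Rightarrow$(4)'' in Section~\ref{sec:algo}.

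\subsection{An Algorithm for the Diagonal Problem}\label{sec:diag}

Given $L\subseteq A^*$, let $L_{\mathrm{even}}$ be the set of words of $L\dn$
in which every symbol of $A$ occurs an even number of times, and
$L_{\mathrm{odd}}$ the set of those in which every symbol occurs an odd number
of times. Both are intersections of $L\dn$ with regular languages, so they are
effectively in $\C$ when $L\in\C$. The next lemma therefore proves
``(1)$\Rightarrow$(2)''.

\begin{lemma}\label{lem:parity}
  $L$ is a positive instance of the diagonal problem if and only if
  $L_{\mathrm{even}}$ and $L_{\mathrm{odd}}$ are inseparable.
\end{lemma}
\begin{proof}
  Suppose that $L$ is positive, and let $F$ be a finite set of words. Take
  $w\in L$ in which every symbol occurs more than $\sum_{f\in F}|f|$ times. For
  each $f\in F(w)$, mark the positions of one occurrence of $f$ as a scattered
  substring of $w$. Every symbol still has an unmarked occurrence. By deleting
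  unmarked occurrences, we can thus obtain a word $x\in L_{\mathrm{even}}$ and
  also a word $y\in L_{\mathrm{odd}}$. As $F(x)=F(w)=F(y)$, no PTL based on $F$
  is a separator.

  If $L$ is negative, there is an $m$ such that every word of $L\dn$ has fewer
  than $m$ occurrences of some symbol. Then the union of the PTLs
  $(a^{j})\up\setminus(a^{j+1})\up$, over all $a\in A$ and all even $j<m$,
  separates $L_{\mathrm{even}}$ from $L_{\mathrm{odd}}$.
\end{proof}

\subsection{One Algorithm for Separability and Downward Closures}\label{sec:algo}

To run the pruning procedure, we have to test~\eqref{eq:stop}. We first bring
regular languages into a convenient form, by a standard computation with
regular expressions \citep[compare][]{ACBJ04}. A \emph{product} is a language
$u_0v_1^*u_1\cdots v_k^*u_k$, where $k\ge0$ and the $u_i$ and $v_i$ are
possibly empty words.

\begin{lemma}\label{lem:products}
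  From a regular language, one can compute a finite union of products with the
  same downward closure.
\end{lemma}
\begin{proof}
  We use induction on a regular expression. The empty language is an empty
  union, and a single word is a product. Downward closure commutes with union
  and concatenation, and finite unions of products are closed under both.
  Finally, $(K^*)\dn=B^*=(v^*)\dn$, where $B$ is the set of symbols that occur
  in words of $K$ and $v$ is a word listing $B$.
\end{proof}

\begin{lemma}\label{lem:inclusion}
  Let $\C$ be a full trio with decidable SUP. Given a regular language $R$ and
  $L\in\C$, one can decide whether $R\subseteq L\dn$.
\end{lemma}
\begin{proof}
  The answer depends only on $R\dn$ and $L$. By Lemma~\ref{lem:products}, it
  thus suffices to treat a product $R=u_0v_1^*u_1\cdots v_k^*u_k$. Appending
  $\eps^*$ if needed, we assume $k\ge1$. Take distinct fresh symbols
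  $c_1,\ldots,c_k$ and let $T=u_0(c_1v_1)^*u_1\cdots(c_kv_k)^*u_k$.
  By~\eqref{eq:trio}, the language
  \[
    T[L\dn]=\{c_1^{n_1}\cdots c_k^{n_k}\mid
    u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_k\in L\dn\}
  \]
  is effectively in $\C$. It equals $c_1^*\cdots c_k^*$ exactly when
  $R\subseteq L\dn$. Since it is downward closed, this equality is what the SUP
  decides.
\end{proof}

\begin{proof}[Proof of ``(3)$\Rightarrow$(1)'' and ``(3)$\Rightarrow$(4)'']
  Let $I,E\in\C$ be given over a common alphabet $A$. We run the pruning
  procedure, storing $D$ as a finite automaton. The languages $I\cap D$ and
  $E\cap D$ are effectively in $\C$, so Lemma~\ref{lem:inclusion}
  decides~\eqref{eq:stop}. If~\eqref{eq:stop} fails, we find a removable word by
  trying the words $w\in D$ in turn: $w$ is removable if and only if
  $w\notin(I\cap D)\dn$ or $w\notin(E\cap D)\dn$, which the same lemma decides
  with $R=\{w\}$.

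  By Lemma~\ref{lem:prune}, this algorithm stops. Testing the final automaton
  for emptiness decides separability, and for $I=E=L$ the final automaton
  accepts $L\dn$.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Common Patterns}\label{sec:patterns}

It remains to prove Theorem~\ref{thm:patterns}. We read a pattern off a
shortest description of the set left by pruning. The terms of this description
are the ideals of \citet{Jullien69}; that ideals account for common patterns
was pointed out by \citet{GS16}.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
  Every word over $B$ of length at most $n$ is a scattered substring of every
  word of $(B^\circledast)^n$. Hence all words of $\Pat{n}$ have the same
  scattered substrings of length at most $n$. If $I$ and $E$ both meet $\Pat{n}$
  for all $n\ge1$, they are therefore inseparable.

  Conversely, let $I$ and $E$ be inseparable. By Lemma~\ref{lem:prune}, pruning
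  leaves a nonempty, regular, downward closed set $D$
  satisfying~\eqref{eq:stop}. An \emph{atom} is a language $\{a,\eps\}$ with
  $a\in A$, or $B^*$ with $\emptyset\ne B\subseteq A$. A \emph{term} is a
  possibly empty concatenation of atoms. Terms are downward closed, and the
  downward closure of a product is a term. So $D$ is a finite union of terms, by
  Lemma~\ref{lem:products}. Choose such a description in which the number of
  terms plus the total number of atoms is minimal. Let $J=X_1\cdots X_k$ be one
  of its terms, let $Q$ be the union of the others, and let $J_i\subseteq J$ be
  the term obtained by omitting the atom $X_i$. By minimality, $J$ is included
  neither in $Q$ nor in any $Q\cup J_i$.

  If $X_i=\{a,\eps\}$, put $x_i(m)=a$. If $X_i=B^*$, put $x_i(m)=v_i^m$, where
  $v_i$ is a word listing $B$. The words $t(m)=x_1(m)\cdots x_k(m)$ belong to
  $J$, and each word of $J$ is a scattered substring of $t(m)$ for all large
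  $m$. Since $Q$ and the sets $Q\cup J_i$ are downward closed, we can fix
  $m\ge1$ with
  \begin{equation}\label{eq:private}
    t(m)\notin Q\cup J_1\cup\cdots\cup J_k.
  \end{equation}

  Let $n\ge1$, and consider any $w\in D$ with $t(2m+n)\preceq w$.
  By~\eqref{eq:private}, $w$ is neither in $Q$ nor in any $J_i$. Thus
  $w=w_1\cdots w_k$ with nonempty words $w_i\in X_i$. In particular, $w_i=a$ if
  $X_i=\{a,\eps\}$. We claim that $w_i\in(B^\circledast)^n$ if $X_i=B^*$. Let
  \[
    y=x_1(m)\cdots x_i(m)\qquad\text{and}\qquad z=x_i(m)\cdots x_k(m),
  \]
  so that $yv_i^nz\preceq t(2m+n)\preceq w$. If $y\preceq w_1\cdots w_{i-1}$,
  then $y\in X_1\cdots X_{i-1}$ and hence $t(m)\in J_i$, contrary
  to~\eqref{eq:private}. Symmetrically, $z\not\preceq w_{i+1}\cdots w_k$. So in
  an occurrence of $yv_i^nz$ as a scattered substring of $w$, the last symbol of
  $y$ lies in $w_i$ or later, and the first symbol of $z$ lies in $w_i$ or
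  earlier. Therefore $v_i^n\preceq w_i$. As $w_i\in B^*$, the claim follows.

  Replacing each atom $\{a,\eps\}$ of $J$ by $a$, and each atom $B^*$ by
  $(B^\circledast)^n$, gives the language $\Pat{n}$ of a pattern that does not
  depend on $n$. We have shown that this language contains every $w\in D$ with
  $t(2m+n)\preceq w$. Since $t(2m+n)\in D$, condition~\eqref{eq:stop} provides
  one such $w$ in $I$ and one in $E$. Hence both languages contain the pattern.
\end{proof}

\section{Concluding Remarks}

The proof explains why separability and downward closures come with the same
decidability condition: both are read off the set left by pruning. It also
shows where each hypothesis is needed. Lemma~\ref{lem:prune} uses nothing about
words except Higman's Lemma, so it holds in every well quasi ordering, with
PTLs defined as Boolean combinations of sets $f\up$. The closure properties of
$\C$ and the SUP serve to make the loop effective.

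Like the original proof, ours gives no complexity bound. To obtain one for a
specific class, one would have to control both the number and the length of the
removed words, for a suitable rule of choosing them.

\end{document}
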